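\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Short proofs of the quantitative Cheeger inequalities]{Short self-contained proofs of the quantitative Euclidean and Gaussian Cheeger inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Julin and Saracco derived sharp quantitative lower bounds for the Euclidean and Gaussian Cheeger constants from two deep quantitative isoperimetric inequalities. We prove their bounds in full from textbook facts, assuming no stability theorem and no regularity theory for minimal surfaces. The Euclidean proof rests on an elementary inequality along rays and one Poisson equation on the sphere. The Gaussian proof rests on one linear differential inequality along the Ornstein--Uhlenbeck flow.
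\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorems}
Let $P$ be the perimeter and $\gamma$ the standard Gaussian measure on $\R^n$, and let $P_\gamma(E)=(2\pi)^{-(n-1)/2}\int_{\partial^*E}e^{-|x|^2/2}\,d\mathcal H^{n-1}$. The Cheeger constants of $\Omega$ are
\[
h(\Omega)=\inf\frac{P(E)}{|E|},\qquad h_\gamma(\Omega)=\inf\frac{P_\gamma(E)}{\gamma(E)},
\]
the infima being over sets $E\subset\Omega$ of positive measure. Let $B_\Omega$ be the ball centered at $0$ with volume $|\Omega|$, and let $H_\Omega$ denote any halfspace with Gaussian measure $\gamma(\Omega)$. Put $b(E)=\int_Ex\,d\gamma$ and
\begin{gather*}
\zeta(\Omega)=\frac1{P(B_\Omega)}\Big(\int_{B_\Omega}\frac{dx}{|x|}-\max_y\int_\Omega\frac{dx}{|x-y|}\Big),\\
\alpha_\gamma(\Omega)=\min_{H_\Omega}\gamma(\Omega\triangle H_\Omega),\qquad
\beta_\gamma(\Omega)=\min_{H_\Omega}|b(H_\Omega)-b(\Omega)|.
\end{gather*}
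We give new proofs of the three main results of Julin and Saracco \cite{JS}. Theorem~\ref{A} is their Theorem 2.1. Theorem~\ref{B} contains their Theorems 3.1 and 3.2, now with an explicit constant.

\begin{theorem}\label{A}
For $n\ge2$ there is $c(n)>0$ such that every nonempty bounded open set $\Omega\subset\R^n$ satisfies
\[
\frac{h(\Omega)-h(B_\Omega)}{h(B_\Omega)}\ge c(n)\,\zeta(\Omega).
\]
\end{theorem}

\begin{theorem}\label{B}
Let $\Omega\subset\R^n$ be open, with $a=\gamma(\Omega)\in(0,1)$. Then
\[
h_\gamma(\Omega)-h_\gamma(H_\Omega)\ge\frac{\min\{a,1-a\}^2}{1200}\,
\max\Big\{\alpha_\gamma(\Omega)^2,\ \frac{\beta_\gamma(\Omega)}{1+\sqrt{|\log\beta_\gamma(\Omega)|}}\Big\},
\]
where the last quotient is read as $0$ if $\beta_\gamma(\Omega)=0$.
\end{theorem}

\subsection{Previous proofs}
Theorem~\ref{A} strengthens the bound by the squared Fraenkel asymmetry due to Figalli, Maggi and Pratelli \cite{FMP}. In \cite{JS} it is deduced from the inequality
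\begin{equation}\label{FJ}
P(E)/P(B_E)-1\ge c(n)\,\zeta(E)
\end{equation}
of Fusco and Julin \cite{FJ}. Conversely, since $h(\Omega)\le P(\Omega)/|\Omega|$, Theorem~\ref{A} gives \eqref{FJ} at once for bounded open sets, and then for all sets by approximation. So \eqref{FJ} carries the whole difficulty, and its proof must be counted as part of the proof in \cite{JS}.

We know of two proofs of \eqref{FJ}. The original one uses the selection principle of Cicalese and Leonardi \cite{CL}, porosity of quasiminimizers, $C^{1,\alpha}$ regularity of almost minimizers, and Fuglede's estimate for nearly spherical sets \cite{Fu}. The more elementary one is the recent calibration proof of Hensel and Laux \cite{HL}, which avoids regularity theory. They use $BV$ slicing to replace the set by a $BV$ graph, mollify this to a smooth graph, and bound the errors of both replacements by a relative energy. They then run Fuglede's expansion and finish by compactness.

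Theorem~\ref{B} is deduced in \cite{JS} from the theorem of Barchiesi, Brancolini and Julin \cite{BBJ} that the Gaussian isoperimetric deficit controls $\beta_\gamma$. Its proof needs existence and regularity of minimizers of a penalized problem, their first and second variations, and a one-dimensional analysis. The earlier semigroup and stochastic proofs of Mossel and Neeman \cite{MN} and Eldan \cite{El} do not reach the sharp rate $\alpha_\gamma^2$.

\subsection{What is new}
For Theorem~\ref{A}, the new step is Lemma~\ref{ray}. It bounds perimeter minus a multiple of volume from below, with no error terms, for sets that need not be graphs. A single choice of test field in it replaces the selection principle and regularity theory of \cite{FJ}, and the two graph approximations and their error estimates in \cite{HL}. The proof also shows that one can take $c=1/2$ when the deficit is below a dimensional threshold. The use of the spectral gap of the sphere goes back to Fuglede. Integration along rays, and the scheme of a local estimate followed by compactness, also occur in \cite{HL}.

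For Theorem~\ref{B}, the new step is the differential inequality \eqref{ode}, which replaces the variational analysis of \cite{BBJ}. It builds on the semigroup method of Bakry and Ledoux \cite{BL}, the Hessian remainder of Carlen and Kerce \cite{CK}, and the idea in \cite{MN} of applying a Poincar\'e inequality at large times. It does not give the optimal dependence on the mass found in \cite{BBJ}, which the theorems of \cite{JS} do not require.

Sections 2 and 3 are independent.

\section{Proof of Theorem \ref{A}}

Let $B$ be the unit ball, $\omega_n=|B|$ and $S=\partial B$, and let $\av{\cdot}$ denote the average over $S$. We use the following textbook facts.
\begin{itemize}
\item The isoperimetric inequality with its equality case, and compactness, smooth approximation and cutting by balls for sets of finite perimeter \cite[Chapters 12--15]{Ma}.
\item On functions orthogonal to $1,\theta_1,\dots,\theta_n$, the least eigenvalue of $-\Delta_S$ is $2n$.
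\item If $u\in L^n(S)$ has mean zero, then $\Delta_S\psi=u$ has a solution $\psi\in W^{2,n}(S)$, and $\|\nabla\psi\|_\infty\le C(n)\|u\|_{L^n}$. This is the $L^p$ estimate for the Laplacian followed by Morrey's embedding, since $n>\dim S$ \cite[Chapters 7 and 9]{GT}.
\end{itemize}
Put $m=n-1$ and $\kappa=1-\frac1{2n}$. For a bounded set $E$ and $\theta\in S$ define
\[
w(\theta)=w_E(\theta)=m\int_0^\infty 1_E(r\theta)\,r^{m-1}\,dr.
\]
Thus $w_B=1$, and in polar coordinates
\begin{equation}\label{mom}
\av{w}=\frac m{n\omega_n}\int_E\frac{dx}{|x|},\qquad
\av{w\,\theta}=\frac m{n\omega_n}\int_E\frac{x}{|x|^2}\,dx .
\end{equation}

\begin{lemma}\label{ray}
Let $E\Subset B_{1.1}$ have finite perimeter, and let $Y$ be a $W^{1,n}$ tangent vector field on $S$ with $|Y|<1/2$. Then
\[
\frac{P(E)}{n\omega_n}-\kappa\frac{|E|}{\omega_n}\ \ge\
\av{w\sqrt{1-|Y|^2}+\frac1m\,w\dv_SY-\kappa\,w^{n/m}}.
\]
\end{lemma}

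\begin{proof}
Approximating $Y$ in $W^{1,n}$, and $E$ in volume and perimeter, we may assume that both are smooth and that $0\notin\partial E$. By Sard's theorem, for almost every $\theta$ the ray in direction $\theta$ crosses $\partial E$ transversally, at finitely many radii $r_1>r_2>\cdots$. Continue this list with zeros. Then $w=r_1^m-r_2^m+r_3^m-\cdots$. Put
\[
v=r_1^n-r_2^n+r_3^n-\cdots,\qquad A=r_1^m+r_2^m+r_3^m+\cdots,\qquad \tau=\sqrt{1-|Y|^2},
\]
and note that $\av v=|E|/\omega_n$.

Extend $Y$ and $\tau$ as functions of $\theta=x/|x|$. The vectors $Y\pm\tau\theta$ have length one, so the outer normal $\nu$ of $E$ satisfies $1\ge\tau|\theta\cdot\nu|+Y\cdot\nu$. Integrate this over $\partial E$. For the first term, the radial projection $\partial E\to S$ has Jacobian $|\theta\cdot\nu|/|x|^m$. For the second, use the divergence theorem: $\dv Y=|x|^{-1}\dv_SY$, and $Y$ has no flux through spheres centered at $0$. We get
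\begin{equation}\label{per}
\frac{P(E)}{n\omega_n}\ge\av{\tau A+\frac1m\,w\dv_SY}.
\end{equation}
On each ray we have $v\le r_1^n$ and $0\le r_1^m-w\le r_2^m\le\frac12(A-w)$. By convexity of $t^{n/m}$,
\[
\kappa\,(v-w^{n/m})\le\kappa\,\frac nm\,r_1\,(r_1^m-w)\le\frac34\,r_1(A-w)\le\tau\,(A-w),
\]
since $\kappa n/m\le\frac32$ and $\frac34\cdot1.1<\frac{\sqrt3}2\le\tau$. Hence $\tau A-\kappa v\ge\tau w-\kappa w^{n/m}$. Together with \eqref{per}, this proves the lemma.
\end{proof}

\begin{proposition}\label{local}
There is $\varepsilon=\varepsilon(n)>0$ with the following property. If $E\subset B_{1+\varepsilon}$ has finite perimeter, $\av w=1$ and $\av{w\,\theta}=0$, then
\[
\frac{P(E)}{n\omega_n}\ge\Big(\frac{|E|}{\omega_n}\Big)^{\kappa}.
\]
\end{proposition}

\begin{proof}
The function $u=w-1$ is orthogonal to $1,\theta_1,\dots,\theta_n$. Solve $\Delta_S\psi=2u$ and let $Y=\nabla\psi$. Then
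\[
\av{w\dv_SY}=2\av{u^2},\qquad \av{|Y|^2}\le\frac1{2n}\av{(2u)^2}=\frac2n\av{u^2}.
\]
Since $-1\le u\le(1+\varepsilon)^m-1$ and $\av{|u|}=2\av{u_+}$, the norm $\|u\|_{L^n}$ tends to $0$ with $\varepsilon$, uniformly in $E$. So does $\|Y\|_\infty$. As $\frac n{2m}>\frac12$, for small $\varepsilon$ we have $|Y|<1/2$ and
\[
w-w\sqrt{1-|Y|^2}=\frac{w\,|Y|^2}{1+\sqrt{1-|Y|^2}}\le\frac n{2m}|Y|^2 .
\]
Also $w^{n/m}=w(1+u)^{1/m}\le w(1+u/m)$. Lemma~\ref{ray} now gives
\[
\frac{P(E)}{n\omega_n}-\kappa\frac{|E|}{\omega_n}
\ge\Big(1-\frac{\av{u^2}}m\Big)+\frac{2\av{u^2}}m-\kappa\Big(1+\frac{\av{u^2}}m\Big)\ge1-\kappa .
\]
Conclude with the inequality $1-\kappa+\kappa t\ge t^\kappa$.
\end{proof}

It remains to place Cheeger sets in the range of Proposition~\ref{local}. This is a standard density and compactness argument, which we include. By the isoperimetric inequality,
\begin{equation}\label{vol}
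P(F)\le h|F|\ \text{ and }\ 0<|F|<\infty\quad\Longrightarrow\quad|F|\ge\omega_n(n/h)^n .
\end{equation}
In particular $h(\Omega)\ge n=h(B)$ if $|\Omega|=\omega_n$. By \eqref{vol} and compactness, the infimum defining $h(\Omega)$ is attained for bounded open $\Omega$. A minimizer is called a Cheeger set.

\begin{lemma}\label{cpt}
Let $E_j$ be Cheeger sets of bounded open sets $\Omega_j$ with $|\Omega_j|=\omega_n$ and $h(\Omega_j)\to n$. After translating, discarding null sets and passing to a subsequence,
\[
\int_{E_j}\frac x{|x|^2}\,dx=0,\qquad|E_j\triangle B|\to0,\qquad E_j\subset B_{1+o(1)} .
\]
\end{lemma}

\begin{proof}
Write $E=E_j$ and $h=h(\Omega_j)$, with $j$ so large that $(n/h)^n>1/2$. Let $K$ be the support of the measure $1_E\,dx$. Fix $x\in K$ and let $\mu(r)=|E\cap B_r(x)|$. Since $P(E\setminus B_r(x))\ge h(|E|-\mu)$, for almost every $r$ we have
\[
n\omega_n^{1/n}\mu^{1-1/n}\le P(E\cap B_r(x))=P(E)-P(E\setminus B_r(x))+2\mu'\le h\mu+2\mu'.
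\]
For $r\le1/4$ the term $h\mu$ is at most half the left side, because $h\le2n$ and $\mu\le\omega_nr^n$. So $(\mu^{1/n})'\ge\omega_n^{1/n}/4$, and
\begin{equation}\label{dens}
|E\cap B_r(x)|\ge\omega_n(r/4)^n\qquad(x\in K,\ r\le1/4).
\end{equation}
Thus a maximal $\frac12$-separated subset of $K$ has at most $16^n$ points. Moreover $K$ is connected. Otherwise $E$ would split into two pieces at positive distance, both with ratio $P/|\cdot|$ equal to $h$, and by \eqref{vol} both would have volume greater than $\omega_n/2$. Hence $\operatorname{diam}K\le16^n$.

The $C^1$ function $y\mapsto\int_E\log|x-y|\,dx$ tends to $+\infty$ as $|y|\to\infty$. Translate one of its minimum points to $0$. Then $\int_Ex|x|^{-2}dx=0$, so $0$ lies in the convex hull of $K$, and all the $E_j$ lie in a fixed ball.

By \eqref{vol}, $|E_j|\to\omega_n$, and so $P(E_j)\to n\omega_n$. A subsequence therefore converges in $L^1$ to an isoperimetric set, that is, to a ball $B_1(z)$, and $\int_{B_1(z)}(x\cdot z)|x|^{-2}dx=0$. This forces $z=0$. Indeed, if $z\ne0$, the map $x\mapsto-x$ sends $B_1(z)\cap\{x\cdot z<0\}$ into $B_1(z)\cap\{x\cdot z>0\}$, which has larger volume, so the integral is positive. Finally, \eqref{dens} and $|E_j\setminus B|\to0$ give $E_j\subset B_{1+o(1)}$.
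\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By scaling, let $|\Omega|=\omega_n$. By \eqref{mom}, every $E\subset\Omega$ satisfies
\begin{equation}\label{zeta}
\zeta(\Omega)\le\frac{1-\av{w_E}}m\le1 .
\end{equation}
So it suffices to show that $h(\Omega)/n\ge1+\zeta(\Omega)/2$ whenever $h(\Omega)$ is close enough to $n$.

Suppose this fails for a sequence $\Omega_j$ with $h(\Omega_j)\to n$. Take $E_j$ as in Lemma~\ref{cpt}, translating $\Omega_j$ along with it. Then $\rho_j=\av{w_{E_j}}^{1/m}\to1$, so Proposition~\ref{local} applies to $F_j=E_j/\rho_j$ for large $j$. Since $|F_j|\le\omega_n\rho_j^{-n}$, it gives
\[
\rho_j\,\frac{h(\Omega_j)}n=\frac{P(F_j)}{n|F_j|}\ge\Big(\frac{|F_j|}{\omega_n}\Big)^{-1/(2n)}\ge\rho_j^{1/2}.
\]
By convexity of $t^{-1/(2m)}$ and \eqref{zeta},
\[
\frac{h(\Omega_j)}n\ge\av{w_{E_j}}^{-1/(2m)}\ge1+\frac{1-\av{w_{E_j}}}{2m}\ge1+\frac{\zeta(\Omega_j)}2,
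\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{B}}

Integrals with no stated measure are taken against $\gamma$, and $\|\cdot\|$ is the norm of $L^2(\gamma)$. For $a\in(0,1)$ write $a_*=\min\{a,1-a\}$. We use the Gaussian Poincar\'e inequality $\|\psi-\int\psi\|\le\|\nabla\psi\|$ and the Ornstein--Uhlenbeck semigroup \cite{BGL}
\[
T_tf(x)=\int f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma(y).
\]
It preserves $\gamma$, has generator $L=\Delta-x\cdot\nabla$, and satisfies $\nabla T_t=e^{-t}T_t\nabla$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I=\varphi\circ\Phi^{-1}$. Then $I(0)=I(1)=0$, $I\le\frac12$, $I'=-\Phi^{-1}$ and $I''=-1/I$. For $0\le f\le1$ we have
\begin{equation}\label{bar}
\Big|\int xf\Big|\le I\Big(\int f\Big).
\end{equation}
To see this, integrate $(f-1_H)(x\cdot\omega-r)\ge0$, where $H=\{x\cdot\omega<r\}$ is any halfspace with $|\omega|=1$ and $\gamma(H)=\int f$, and use $b(H)=-\varphi(r)\omega$. It follows that
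\[
\beta_\gamma(E)=I(\gamma(E))-|b(E)|.
\]

\subsection{A weighted Poincar\'e inequality}
Perturbation results of the following type are classical; see for instance \cite{AS}. We prove the case we need.

\begin{lemma}\label{poin}
Let $g$ be smooth and bounded, let $a=\int\Phi(g)$, and suppose that $|\nabla g|\le k\le a_*/2$. Then for every smooth bounded $v$ with bounded gradient,
\[
\min_{c\in\R}\int(v-c)^2\varphi(g)\le4\int|\nabla v|^2\varphi(g).
\]
\end{lemma}

\begin{proof}
Let $\bar g=\int g$ and $g_0=g-\bar g$. We have $|\Phi(\bar g)-a|\le\|g_0\|\le k$, so $k\le\Phi(-|\bar g|)$. Hence $k|\bar g|\le|\bar g|\,\Phi(-|\bar g|)\le\varphi(\bar g)\le\frac12$.

Choose $c$ so that $\psi=(v-c)\sqrt{\varphi(g)}$ has mean zero. Then $\|\psi\|\le\|\nabla\psi\|$. Writing $g_0=-\int_0^\infty LT_tg\,dt$, integrating by parts and using $|\nabla T_tg|\le ke^{-t}$, we get
\[
\|g_0\psi\|^2=\int_0^\infty\!\Big(\int\nabla T_tg\cdot\nabla(g_0\psi^2)\Big)dt
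\le k^2\|\psi\|^2+2k\|g_0\psi\|\,\|\nabla\psi\|.
\]
So $\|g_0\psi\|\le3k\|\nabla\psi\|$. As $k\le\frac14$, this gives $k\|g\psi\|\le(\frac12+3k^2)\|\nabla\psi\|\le\|\nabla\psi\|$. The identity $\nabla\psi=\sqrt{\varphi(g)}\,\nabla v-\frac12g\psi\nabla g$ now yields $\|\psi\|\le\|\nabla\psi\|\le2\|\sqrt{\varphi(g)}\,\nabla v\|$.
\end{proof}

\subsection{The differential inequality}

\begin{proposition}\label{giso}
If $a=\gamma(E)\in(0,1)$ and $p=P_\gamma(E)/\sqrt{2\pi}$, then $p-I(a)\ge\frac{a_*^2}{50}\,\beta_\gamma(E)$.
\end{proposition}

\begin{proof}
We first work with a smooth $f\colon\R^n\to(0,1)$ that is constant outside a compact set. For now let $a=\int f$, $p=\int|\nabla f|$ and $b=\int xf=\int\nabla f$. Put
\[
u=T_tf,\quad g=\Phi^{-1}(u),\quad W=I(u)=\varphi(g),\quad q=|\nabla g|^2,\quad F(t)=\int W,\quad G=F^2.
\]
The function $g$ and all its spatial derivatives are bounded, which justifies the differentiations and integrations by parts below. Note that $W\nabla g=\nabla u$, so $\int W\nabla g=e^{-t}b$. With $k_t=(e^{2t}-1)^{-1/2}$ we have
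\[
\nabla u(x)=k_t\int y\,f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma(y),
\]
so \eqref{bar} gives the Bakry--Ledoux bound $|\nabla g|\le k_t$.

Let $\mathcal D=\partial_t-L$. From $\mathcal Du=0$ and the chain rule, $\mathcal DW=Wq$ and $\mathcal Dg=-gq$. Bochner's formula $Lq=2|\nabla^2g|^2+2\nabla g\cdot\nabla Lg+2q$ then gives
\[
\mathcal Dq=-2|\nabla^2g|^2-2q-2q^2-2g\nabla g\cdot\nabla q .
\]
In $\mathcal D(Wq)=q\,\mathcal DW+W\mathcal Dq-2\nabla W\cdot\nabla q$ the terms containing $\nabla q$ cancel, because $\nabla W=-gW\nabla g$. Therefore
\[
F'=\int Wq,\qquad F''=-\int W\big(2|\nabla^2g|^2+2q+q^2\big).
\]
By Cauchy--Schwarz, $(F')^2\le F\int Wq^2$. Hence
\[
G''+2G'\le-4F\int W|\nabla^2g|^2 .
\]
Define $t_0$ by $k_{t_0}=a_*/2$, and let $\sigma=e^{-2t_0}=a_*^2/(4+a_*^2)$. For $t\ge t_0$, apply Lemma~\ref{poin} to each $v=\partial_ig$ and sum over $i$:
\[
4F\int W|\nabla^2g|^2\ge F\int Wq-\Big|\int W\nabla g\Big|^2=\frac12G'-e^{-2t}|b|^2 .
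\]
We have proved that
\begin{equation}\label{ode}
G''+\frac52G'\le e^{-2t}|b|^2\qquad(t\ge t_0).
\end{equation}
As $t\to\infty$ we have $G\to I(a)^2$ and $G'\to0$. Integrating \eqref{ode} gives
\begin{equation}\label{int}
I(a)^2\le F(t_0)^2+\frac45F(t_0)F'(t_0)+\frac\sigma5|b|^2 .
\end{equation}
For all $t>0$ we have $F'\le k_t\int|\nabla u|\le k_te^{-t}p=p\,\frac d{dt}\sqrt{1-e^{-2t}}$. Thus
\begin{equation}\label{short}
F(t_0)\le\int I(f)+p\sqrt{1-\sigma},\qquad F'(t_0)\le\frac{p\,\sigma}{\sqrt{1-\sigma}} .
\end{equation}

Now return to $E$, which we may assume has finite Gaussian perimeter. By cutting off and mollifying $1_E$, and shrinking the range slightly, we find functions $f_j$ as above with $f_j\to1_E$ in $L^1(\gamma)$ and $\int|\nabla f_j|\to P_\gamma(E)/\sqrt{2\pi}$. Then $\int I(f_j)\to0$. With $a,p,b$ now referring to $E$, the limits of \eqref{int} and \eqref{short} give
\[
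p^2-I(a)^2\ge\frac\sigma5\,(p^2-|b|^2).
\]
Since $|b|\le p$, this shows first that $p\ge I(a)$. Dividing by $p+I(a)\le2p$, we then get
$p-I(a)\ge\frac\sigma{10}(p-|b|)\ge\frac\sigma{10}\beta_\gamma(E)$. Finally, $\sigma\ge a_*^2/5$.
\end{proof}

\subsection{Passing from a subset to $\Omega$}
This last step streamlines the corresponding one in \cite{JS}. It needs no Cheeger sets.

\begin{proof}[Proof of Theorem \ref{B}]
Take any $E\subset\Omega$ with $s=\gamma(E)>0$, and put
\[
d=a-s,\qquad X=\beta_\gamma(E)+d,\qquad D=\frac{P_\gamma(E)}{\sqrt{2\pi}\,s}-\frac{I(a)}a .
\]
We have $(I(t)/t)'=-t^{-2}\int_0^t\frac{r}{I(r)}\,dr\le-1$. So Proposition~\ref{giso} gives $D\ge\frac{s_*^2}{50}\beta_\gamma(E)+d$. If $d\le a_*/2$, then $s_*\ge a_*/2$. If $d>a_*/2$, then $X\le\frac12+d\le2d/a_*$. In both cases
\begin{equation}\label{DX}
D\ge a_*^2X/200 .
\end{equation}
We now bound both asymmetries of $\Omega$ by $X$.

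\emph{Fraenkel asymmetry} (compare \cite{BBJ}). Choose a unit vector $\omega$ with $b(E)=-|b(E)|\omega$, and let $H=\{x\cdot\omega<r\}$ have measure $s$. The slab $\{|x\cdot\omega-r|\le t\}$ has measure at most $t$, so
\[
\beta_\gamma(E)=\int_{E\triangle H}|x\cdot\omega-r|\,d\gamma\ge\int_0^\infty\big(\gamma(E\triangle H)-t\big)_+\,dt=\frac12\gamma(E\triangle H)^2 .
\]
Enlarging $H$ to measure $a$ shows that $\alpha_\gamma(\Omega)\le\gamma(E\triangle H)+2d$. Hence $\alpha_\gamma(\Omega)^2\le8X$.

\emph{Barycentric asymmetry.} Let $\beta=\beta_\gamma(\Omega)$, which we may assume is positive. By concavity $I(a)\le I(s)+I(d)$, and by \eqref{bar} we have $|b(\Omega\setminus E)|\le I(d)$. For $\lambda\ge0$, the tangent line to $I$ at $\Phi(-\lambda)$ gives $I(d)\le\lambda d+\varphi(\lambda)$. Hence
\[
\beta\le\beta_\gamma(E)+2I(d)\le\beta_\gamma(E)+2\lambda d+2\varphi(\lambda).
\]
Take $\lambda=\sqrt{2|\log\beta|}$, so that $2\varphi(\lambda)=\sqrt{2/\pi}\,\beta\le\frac45\beta$. This gives $\beta\le15\big(1+\sqrt{|\log\beta|}\big)X$.

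So the maximum $M$ in Theorem~\ref{B} is at most $15X$, and \eqref{DX} gives $D\ge a_*^2M/3000$. Since $H_\Omega$ is a competitor for $h_\gamma(H_\Omega)$, we have $h_\gamma(H_\Omega)\le\sqrt{2\pi}\,I(a)/a$. Therefore
\[
h_\gamma(\Omega)-h_\gamma(H_\Omega)\ge\sqrt{2\pi}\,\inf_ED\ge\frac{a_*^2M}{1200}.\qedhere
\]
\end{proof}

\end{document}
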